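\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propp}{Proposition}[section]
\newtheorem{lemmap}[propp]{Lemma}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{paragrp}[propp]{}
\newtheorem{defip}[propp]{Definition}
\newtheorem*{organization}{Organization of the paper}
\newtheorem*{notation}{Notation and terminology}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remp}[propp]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\U{\mathfrak{U}}
\newcommand\V{\mathfrak{V}}
\newcommand\W{\mathfrak{W}}
\newcommand\A{\mathfrak{A}}
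\newcommand\C{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\act[2]{{}^{#1}{#2}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}

\title{On autoequivalences of product varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the autoequivalences of the category of groups in an arbitrary product $\U\V$ of two non-trivial varieties, and those of its subcategory of free groups of finite rank. In particular, every automorphism of the category of free metabelian groups, or of free solvable groups of a given derived length, is inner. This answers a question of Plotkin (Kourovka Notebook, Problem 15.76(b)). For other metabelian varieties, the outer automorphism group can contain any prescribed finite abelian group. We also prove that all automorphisms of the endomorphism monoid of a non-abelian free solvable group of finite rank are inner.
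\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety of groups $\W$ is a category, and so is the collection $\W^0$ of its free groups of finite rank. One may ask which symmetries these categories have. The question is basic to Plotkin's universal algebraic geometry, where two groups of $\W$ are compared by means of automorphisms of $\W^0$. An automorphism is called inner if it is isomorphic to the identity functor. When all automorphisms are inner, the two standard ways of saying that groups have the same geometry, automorphic and geometric equivalence, coincide \cite[Proposition 9]{Plotkin}.

Mashevitzky, Plotkin and Plotkin \cite{MPP} showed that all automorphisms are inner for the variety of all groups. The same holds for abelian groups, and Tsurkov \cite{Tsurkov} proved it for nilpotent groups of a given class. In Problem 15.76(b) of the Kourovka Notebook \cite{Kourovka}, Plotkin asks what happens for solvable groups, and in particular for metabelian groups. Barbosa Fernandes and Tsurkov \cite{FT} found that the variety of metabelian groups of exponent $4$ and class at most $4$ has an outer automorphism group of order two. To our knowledge, the question has remained open for the variety of all metabelian groups, and for the variety of all solvable groups of derived length at most $d$, for every $d \ge 2$.

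\medskip

We solve the problem for every product $\U\V$ of two non-trivial varieties, solvable or not. The answer involves one invariant of each factor. The variety $\U$ splits into a largest number $s$ of direct factors of pairwise coprime exponents, with $s = 1$ if $\U$ is not periodic. The power maps $x \mapsto x^K$ that are automorphisms of all groups in $\V$ form a finite abelian group $P(\V)$. We prove in Theorem~\ref{thm:main} that the autoequivalences of $\U\V$, and those of $(\U\V)^0$, form up to isomorphism the group
\[ P(\V)^{s-1}. \]
Hence the answer to Plotkin's question is positive for metabelian groups, for solvable groups of any given derived length, and for any product of three non-trivial varieties. It is negative for some very simple subvarieties, such as the non-periodic variety of groups whose derived subgroup is abelian of exponent dividing $6$. We also find that no other variety of groups is equivalent to $\U\V$ as a category.

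The proof has two parts. The first follows the method of verbal operations of Plotkin and Zhitomirski \cite{PZ}. The free cyclic group can be recognized categorically, so an equivalence keeps the underlying sets of groups and replaces the multiplication by a word $w(x, y)$. It remains to find the words that define group structures. For the variety of all groups, H.~Neumann \cite{NeumannKertesz} showed that there are only $xy$ and $yx$. In nilpotent varieties there are others \cite{HS}, and the calculations of \cite{Tsurkov, FT} rely on nilpotency.

The second part is the classification of these words for $\U\V$, where no commutator calculus is available. We use the fact that an inner automorphism for the old multiplication is an automorphism for the new one. In a semidirect product this forces conjugation by $c$ to be the new conjugation by a power of $c$. These powers assemble into an isomorphism between the two multiplications, and we show that this isomorphism is itself a power map.

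The classification has two further consequences. Formanek \cite{Formanek}, answering another question of Plotkin, proved that the endomorphism monoid of a non-abelian free group of finite rank has only inner automorphisms; see \cite{AA} for related results on relatively free groups with cyclic centralizers. We extend his theorem to a class of relatively free groups that includes the free solvable ones. Finally, using a criterion of Ara, Groth and Guti\'errez \cite{AGG}, we compute the autoequivalences of the homotopy theory of simplicial groups in $\U\V$.

\begin{organization}
Section~\ref{sec:review} collects the facts about product varieties that we need. In Section~\ref{sec:laws}, we reduce the study of equivalences to that of verbal group laws. Section~\ref{sec:class} classifies these laws on a product variety. In Section~\ref{sec:auto}, we deduce the results on categories of groups, on endomorphism monoids and on simplicial groups.
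\end{organization}

\begin{notation}
If $\C$ is a category, $\Aut(\C)$ is the groupoid of autoequivalences of $\C$ and natural isomorphisms, and $\Out(\C)$ is the group of its isomorphism classes. A variety is regarded as a full subcategory of the category of groups. We write $F_r(\W)$, or just $F_r$, for the free group of rank $r$ in $\W$, and $\W^0$ for the full subcategory of groups isomorphic to some $F_r$ with $0 \le r < \infty$.

The \emph{exponent} of $\W$ is the integer $e \ge 0$ such that $F_1 \cong \Z/e$. Thus $e = 0$ if $\W$ is not periodic, and $e \neq 1$ if $\W$ is non-trivial. Powers $a^K$ make sense in $\W$ for $K \in \Z/e$, and so do exponent sums of generators in relatively free groups. The variety of abelian groups is $\A$, and $\A_m$ is its subvariety of exponent $m$. We set $\act{g}{b} = gbg^{-1}$ and $[a, b] = a^{-1}b^{-1}ab$.
\end{notation}

\section{Review of product varieties}
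\label{sec:review}

Our reference for varieties of groups is \cite{Neumann}. In this section, $\U$ and $\V$ are non-trivial varieties of exponents $m$ and $n$.

\begin{paragrp}
The \emph{product} $\U\V$ is the variety of groups having a normal subgroup in $\U$ with quotient in $\V$. Its exponent is $mn$. The product of varieties is associative, and $\A^d$ is the variety of solvable groups of derived length at most $d$.

By a \emph{split group} we mean a semidirect product $B \rtimes Q$ with $B \in \U$ and $Q \in \V$. By the theorem of Kaloujnine and Krasner \cite[Chapter 2]{Neumann}, an extension of $B$ by $Q$ embeds in the unrestricted wreath product $B^Q \rtimes Q$. Hence every group of $\U\V$ embeds in a split group.
\end{paragrp}

\begin{paragrp}\label{par:split}
Let $C = \langle t \rangle$ be a cyclic group isomorphic to $\Z/n$. Note that $t \neq 1$. We will use four particular split groups.
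\begin{enumerate}
\item Let $\Phi$ be the free group of $\U$ on generators $z_i$, $i \in \Z/n$, and let $\act{t}{z_i} = z_{i+1}$. For $f \in \Phi$ and a family $(b_i)$ in a group of $\U$, we write $f(b_i)_i$ for the value of $f$ at this family. Given a split group $B \rtimes Q$ and elements $b \in B$, $g \in Q$, there is a unique homomorphism $\Phi \rtimes C \to B \rtimes Q$ sending $z_0$ to $b$ and $t$ to $g$. It sends $f$ to
\[ f[b, g] = f\bigl(\act{g^i}{b}\bigr)_i. \]
\item Let $\Psi$ be the free group of $\U$ on generators $e_{i,j}$, $i, j \in \Z/n$. The two standard generators $t_1$ and $t_2$ of $C^2$ act on it by raising $i$ and $j$, respectively. This defines $\Psi \rtimes C^2$.
\item For $H \in \U$, let $H \wr C = H^{\Z/n} \rtimes C$, where $H^{\Z/n}$ is the group of all functions $\Z/n \to H$ and $(\act{t}{b})(i) = b(i+1)$. We identify $H$ with the functions supported at $0$. If $k \neq l$ in $\Z/n$, the subgroups $\act{t^k}{H}$ and $\act{t^l}{H}$ commute and intersect trivially.
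\item Let $\Lambda$ be the group ring $(\Z/m)[C]$, on which $C$ acts by multiplication. We write the elements of $\Lambda \rtimes C$ as pairs.
\end{enumerate}
\end{paragrp}

\begin{paragrp}\label{par:idem}
We say that an idempotent $\eps \in \Z/m$ \emph{splits} $\U$ if $(xy)^\eps = x^\eps y^\eps$ is a law of $\U$. Every group of $\U$ is then the direct product of the image and the kernel of $x \mapsto x^\eps$, and the projection to the kernel is $x \mapsto x^{1-\eps}$. So these idempotents form a finite Boolean algebra. Let $\eps_1, \dots, \eps_s$ be its atoms. We set $s(\U) = s$, and we call $\U$ \emph{directly indecomposable} if $s = 1$. This is automatic if $m$ is zero or a prime power. For $m > 1$, the number $s(\A_m)$ is the number of prime divisors of $m$.

The atoms give a decomposition $\Z/m \cong \prod_i \Z/m_i$ with pairwise coprime $m_i$. Let $\U_i$ be the subvariety of $\U$ defined by $x^{m_i} = 1$. Each $H \in \U$ is the direct product of its fully invariant subgroups $H^{\eps_i} \in \U_i$. Each $\U_i$ is directly indecomposable, because an idempotent splitting $\U_i$, extended by zero, splits $\U$.
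\end{paragrp}

\begin{lemmap}\label{lem:fibre}
Every $G \in \U\V$ is a subgroup of a product $\prod_i G_i$ with $G_i \in \U_i\V$. Moreover, $F_r(\U\V)$ is the fibre product of the groups $F_r(\U_i\V)$ over $F_r(\V)$.
\end{lemmap}

\begin{proof}
Let $R$ be the smallest normal subgroup of $G$ with $G/R \in \V$. Then $R \in \U$, so $R = \prod_i R^{\eps_i}$. Set $G_i = G/\prod_{j \neq i} R^{\eps_j}$. This group lies in $\U_i\V$, and $G$ is the fibre product of the $G_i$ over $G/R$. A homomorphism from $G$ to a group of $\U_i\V$ sends $R$ into a group of $\U_i$, and so it factors through $G_i$. Therefore $G_i = F_r(\U_i\V)$ when $G = F_r(\U\V)$.
\end{proof}

The next fact goes back to \cite{BNNN}. It is needed only for endomorphism monoids.

\begin{lemmap}\label{lem:two}
The variety $\U\A$ is generated by $F_2(\U\A)$.
\end{lemmap}

\begin{proof}
Here $C \cong \Z$. Since $\Phi \rtimes C$ is generated by two elements, it suffices to show that a word $u$ in $l$ variables which is not a law of $\U\A$ is not a law of $\Phi \rtimes C$. This is clear if $u$ is not a law of $\A$, so assume that it is.

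Let $B$ be the free group of $\U$ on generators $b_{i,v}$, with $1 \le i \le l$ and $v \in \Z^l$, and let $\Z^l$ act by translating $v$. Any $l$ elements of a split group lie in a homomorphic image of $B \rtimes \Z^l$. Hence $u$ takes a non-trivial value $f$ in $B \rtimes \Z^l$, and $f \in B$. Choose a homomorphism $\varphi \colon \Z^l \to \Z$ that is injective on the finitely many $v$ occurring in an expression of $f$. The homomorphism $B \rtimes \Z^l \to \Phi \rtimes C$ given by $b_{i,v} \mapsto z_{i + l\varphi(v)}$ and $v \mapsto t^{l\varphi(v)}$ sends the generators occurring in $f$ to distinct free generators. So it does not kill $f$.
\end{proof}

\section{Autoequivalences and verbal group laws}
\label{sec:laws}

Here $\W$ is any non-trivial variety of groups, of exponent $e$, and $\C$ is either $\W$ or $\W^0$. The results of this section are a form of the method of \cite{PZ}. We give proofs, since we need them for equivalences and for both choices of $\C$.

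\begin{defip}
A \emph{verbal group law} on $\W$ is an element $w(x, y) \in F_2$ such that $a \circ b = w(a, b)$ is a group structure on every $G \in \W$. We denote the resulting group by $G^w$. The law $w$ is \emph{invertible} if there is a group word $v(x, y)$ such that, for all $G \in \W$ and $a, b \in G$, the product $ab$ is the value of $v(a, b)$ in $G^w$.
\end{defip}

\begin{paragrp}\label{par:basic}
Let $w$ be a verbal group law. As $1 \circ 1 = 1$, the element $1$ is the unit of $G^w$. So $w(x, 1) = x = w(1, x)$, that is, $w \in xy[F_2, F_2]$. Conversely, any associative word of this form is a verbal group law. We will constantly use the following consequences.
\begin{enumerate}
\item If $a$ and $b$ commute in $G$, then $a \circ b = ab$. In particular, powers and inverses are the same in $G$ and $G^w$.
\item A homomorphism $G \to H$ is also a homomorphism $G^w \to H^w$. Hence $G \mapsto G^w$ is a functor $T_w$, and every automorphism of $G$ is an automorphism of $G^w$.
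\item A subgroup of $G$ is a subgroup of $G^w$, and it is normal in $G^w$ if it is normal in $G$. If $w$ is invertible, every subgroup of $G^w$ is a subgroup of $G$.
\end{enumerate}
The law $w$ restricts to a verbal group law on each subvariety, and the restriction is invertible if $w$ is.
\end{paragrp}

\begin{paragrp}\label{par:power}
For $K \in (\Z/e)^\times$, the \emph{power law}
\[ \pi_K(x, y) = \bigl(x^{K^{-1}} y^{K^{-1}}\bigr)^K \]
is the unique verbal group law for which $a \mapsto a^K$ is an isomorphism from $G$ to $G^{\pi_K}$ for all $G$. For instance, $\pi_1 = xy$ and $\pi_{-1} = yx$. Composing power maps gives $(G^{\pi_K})^{\pi_L} = G^{\pi_{KL}}$. Consequently $\pi_K = \pi_L$ if and only if $KL^{-1}$ belongs to the group
\[ P(\W) = \{K \in (\Z/e)^\times \mid (xy)^K = x^Ky^K \text{ is a law of } \W\}. \]
\end{paragrp}

\begin{lemmap}\label{lem:sep}
Call $S \in \C$ a \emph{separator} if $\Hom(S, -)$ is faithful on $\C$. Up to isomorphism, $F_1$ is the only separator that is a retract of every separator.
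\end{lemmap}

\begin{proof}
Clearly $F_1$ is a separator. Let $S$ be another one. If $e = 0$, there is a non-zero homomorphism $S \to \Z$, and hence a surjective one. Suppose $e > 0$. For each prime $p$ dividing $e$, multiplication by $e/p$ is a non-zero endomorphism of $\Z/e$. So some homomorphism $S \to \Z/e$ has image not contained in $p(\Z/e)$, and thus surjects onto the $p$-primary component. Together these give a surjection $S \to \Z/e$. In both cases the surjection splits, because $F_1$ is free.

Finally, a retract of a cyclic group that has this cyclic group as a retract is isomorphic to it. This proves uniqueness.
\end{proof}

\begin{propp}\label{prop:reduction}
Let $\W'$ be a variety of groups, and let $\C'$ be $\W'$ or $\W'^0$ according as $\C$ is $\W$ or $\W^0$. Every equivalence $E \colon \C \to \C'$ is isomorphic to the restriction of $T_w$, for some invertible verbal group law $w$ on $\W$.
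\end{propp}

\begin{proof}
By Lemma~\ref{lem:sep}, we may choose an isomorphism $E(F_1(\W)) \cong F_1(\W')$. It gives bijections
\[ G \cong \Hom(F_1(\W), G) \cong \Hom(F_1(\W'), EG) \cong EG, \]
natural in $G \in \C$. Transporting the multiplication of $EG$, we obtain a natural group structure on the underlying set of $G$. By the Yoneda lemma, it is given by an element $w \in F_2(\W)$. As in paragraph~\ref{par:basic}, we have $w \in xy[F_2, F_2]$. Since $w$ is associative on $F_3(\W)$, it is associative on all of $\W$. So $w$ is a verbal group law, and $E \cong T_w$ on $\C$.

In the same way, the multiplication of $G$ gives a natural binary operation on the objects of $\C'$, and hence a word $v$. The equation expressing $ab$ as $v(a, b)$ in $G^w$ holds for $G = F_2(\W)$. Therefore it holds throughout $\W$.
\end{proof}

\begin{propp}\label{prop:inner}
The restriction of $T_w$ to $\C$ is isomorphic to the identity if and only if $w$ is a power law. The automorphism group of the identity functor of $\C$ is $P(\W)$.
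\end{propp}

\begin{proof}
By the Yoneda lemma, the natural bijections of underlying sets are the maps $a \mapsto a^K$ with $K \in (\Z/e)^\times$. Such a map is a homomorphism $G \to G^w$ for all $G \in \C$ if and only if $w = \pi_K$. Both assertions follow.
\end{proof}

\begin{remp}\label{rem:plotkin}
Plotkin's problem is phrased in terms of automorphisms of a small model of $\W^0$. An autoequivalence of $\W^0$ preserves $F_1$ and coproducts, so it fixes every object up to isomorphism. It is therefore isomorphic to an automorphism of that model. Thus $\Out(\W^0)$ is exactly the group of automorphisms modulo inner automorphisms.
\end{remp}

\section{Verbal group laws on a product variety}
\label{sec:class}

We now show that, under a mild hypothesis, a product variety carries no verbal group laws other than the power laws. We fix non-trivial varieties $\U$ and $\V$ of exponents $m$ and $n$, and a verbal group law $w$ on $\U\V$. Throughout the section, we assume that
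\begin{equation}\tag{H}\label{hyp}
\parbox{0.85\textwidth}{either $m$ is zero or a prime power, or else $\U$ is directly indecomposable and $w$ is invertible.}
\end{equation}
This hypothesis enters only in Proposition~\ref{prop:action}.

\subsection{The action of the quotient}

\begin{paragr}\label{par:star}
Let $G = B \rtimes Q$ be a split group. By paragraph~\ref{par:basic}, the group $G^w$ is the semidirect product of $B^w$ and $Q^w$. In particular, each element of $G$ is uniquely of the form $b \circ g$. The action of $Q^w$ on $B^w$ is
\[ g * b = g \circ b \circ g^{-1}. \]
Let $h \in \Phi$ be the element $t * z_0$, computed in $\Phi \rtimes C$. Then $g * b = h[b, g]$ in every split group.

Denote by $\eta_i \in \Z/m$ the exponent sum of $z_i$ in $h$. Almost all $\eta_i$ vanish. Taking $g = 1$ shows that $\sum_i \eta_i = 1$.
\end{paragr}

\begin{lemma}\label{lem:eta}
The $\eta_i$ are pairwise orthogonal idempotents, and $h^{\eta_k} = z_k^{\eta_k}$ for all $k \in \Z/n$.
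\end{lemma}

\begin{proof}
In $\Psi \rtimes C^2$ we have $t_1 \circ t_2 = t_1t_2$, and so $(t_1t_2) * e_{0,0} = t_1 * (t_2 * e_{0,0})$. Written out, this is the equality
\[ h(e_{i,i})_i = h\bigl(h(e_{i,j})_j\bigr)_i \]
in the free group $\Psi$. Substitute $z_j$ for $e_{k,j}$, and $1$ for $e_{i,j}$ whenever $i \neq k$. The left side becomes $z_k^{\eta_k}$ and the right side becomes $h^{\eta_k}$. Comparing exponent sums, we get $\eta_k^2 = \eta_k$, and $\eta_j\eta_k = 0$ for $j \neq k$.
\end{proof}

\begin{prop}\label{prop:action}
There is an element $k \in \Z/n$ such that $g * b = \act{g^k}{b}$ in every split group.
\end{prop}

\begin{proof}
It suffices to show that each $\eta_k$ is $0$ or $1$. Indeed, exactly one of them is then equal to $1$, and Lemma~\ref{lem:eta} gives $h = z_k$ for this index. If $m$ is zero or a prime power, $\Z/m$ has no other idempotents. So we may assume that $w$ is invertible and $\U$ is directly indecomposable. We will show that each $\eta_k$ splits $\U$.

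By Lemma~\ref{lem:eta}, in every split group we have
\begin{equation}\label{eq:eta}
g * b^{\eta_l} = (g * b)^{\eta_l} = \act{g^l}{(b^{\eta_l})} \qquad (l \in \Z/n).
\end{equation}
For $H \in \U$, let $H_k$ be the set of $b \in H$ such that $b^{\eta_k} = b$. Take $b, b' \in H_k$ and put $c = b \circ b'$. In $H \wr C$, equation \eqref{eq:eta} gives
\[ t * c = (t * b) \circ (t * b') = \act{t^k}{b} \circ \act{t^k}{b'} = \act{t^k}{c}. \]
Raising this to the power $\eta_l$ and using \eqref{eq:eta} again, we find that $\act{t^l}{(c^{\eta_l})} = \act{t^k}{(c^{\eta_l})}$. Hence $c^{\eta_l} = 1$ for $l \neq k$, and so $c \in H_k$.

Thus $H_k$ is a subgroup of $H^w$. As $w$ is invertible, it is a subgroup of $H$, and it is visibly normal. For $k \neq l$ we have $H_k \cap H_l = 1$, so these subgroups commute. Each $b \in H$ is the product of the elements $b^{\eta_k} \in H_k$. Therefore
\[ bb' = \prod\nolimits_l b^{\eta_l} b'^{\,\eta_l} \]
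for all $b, b' \in H$, with commuting factors, the $l$-th of which lies in $H_l$. Raising this to the power $\eta_k$ gives $(bb')^{\eta_k} = b^{\eta_k}b'^{\,\eta_k}$, as required.
\end{proof}

\subsection{Conjugation by the normal subgroup}

We keep the element $k$ of Proposition~\ref{prop:action}.

\begin{prop}\label{prop:conjQ}
The element $k$ is a unit of $\Z/n$. There is a unit $\lambda$ of $\Z/m$ such that, in every split group $B \rtimes Q$,
\[ cgc^{-1} = c^\lambda \circ g \circ c^{-\lambda} \qquad (c \in B,\ g \in Q). \]
\end{prop}

\begin{proof}
Define $\beta \in \Phi$ by $z_0tz_0^{-1} = \beta \circ t$. In every split group we then have
\begin{equation}\label{eq:beta}
cgc^{-1} = \beta[c, g] \circ g.
\end{equation}
Let $\beta_i$ be the exponent sum of $z_i$ in $\beta$. Put $\lambda = \beta_0$ and $\bar\beta = \sum_i \beta_it^i \in \Lambda$.

We first work in $\Lambda \rtimes C$. Write $(1, 1) \circ (0, t) = (\gamma, t)$. Multiplication by $b \in \Lambda$ on the first coordinate is an endomorphism of $\Lambda \rtimes C$, so $(b, 1) \circ (0, t) = (\gamma b, t)$. The conjugate of $(0, t)$ by $(1, 1)$ is $(1 - t, t)$. Thus \eqref{eq:beta} gives
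\begin{equation}\label{eq:gamma}
1 - t = \gamma\bar\beta \quad\text{in } \Lambda.
\end{equation}
In particular, $\bar\beta \neq 0$.

Next, conjugation by $e_{0,0}$ is an automorphism of $(\Psi \rtimes C^2)^w$. Applying it to $t_1t_2 = t_1 \circ t_2$ and using \eqref{eq:beta}, we obtain
\[ \beta[e_{0,0}, t_1t_2] = \beta[e_{0,0}, t_1] \circ \bigl(t_1 * \beta[e_{0,0}, t_2]\bigr). \]
By Proposition~\ref{prop:action}, this says that
\begin{equation}\label{eq:cocycle}
\beta(e_{i,i})_i = \beta(e_{i,0})_i \circ \beta(e_{k,j})_j \quad\text{in } \Psi.
\end{equation}

Suppose that $k = 0$. Exponent sums are additive for $\circ$, since $w \in xy[F_2, F_2]$. Those of $e_{i,0}$ in \eqref{eq:cocycle} give $\beta_i = 0$ for $i \neq 0$, and those of $e_{0,0}$ give $\beta_0 = 2\beta_0$. So $\bar\beta = 0$, a contradiction. Hence $k \neq 0$.

Now substitute $z_i$ for $e_{i,0}$ in \eqref{eq:cocycle}, and $1$ for $e_{i,j}$ whenever $j \neq 0$. We get $z_0^\lambda = \beta \circ z_k^\lambda$, that is, $\beta = z_0^\lambda \circ z_k^{-\lambda}$. Equation \eqref{eq:beta} becomes
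\[ cgc^{-1} = c^\lambda \circ (g * c^{-\lambda}) \circ g = c^\lambda \circ g \circ c^{-\lambda}. \]

Finally, \eqref{eq:gamma} now reads $1 - t = \gamma\lambda(1 - t^k)$. Its image in $(\Z/m)[C/\langle t^k\rangle]$ shows that $t \in \langle t^k \rangle$, so $k$ is a unit. Its image in $(\Z/(m, \lambda))[C]$ shows that $\Z/(m, \lambda)$ is the zero ring, so $\lambda$ is a unit.
\end{proof}

From now on, $\kappa$ denotes the inverse of $k$ in $\Z/n$. In every split group,
\begin{equation}\label{eq:kappa}
\act{g}{b} = g^\kappa * b.
\end{equation}

\begin{prop}\label{prop:conj}
In every split group $G = B \rtimes Q$, we have
\[ cac^{-1} = c^\lambda \circ a \circ c^{-\lambda} \qquad (c \in B,\ a \in G). \]
\end{prop}

\begin{proof}
The map $\tau_c(a) = c^{-\lambda} \circ (cac^{-1}) \circ c^\lambda$ is an automorphism of $G^w$. By Proposition~\ref{prop:conjQ}, it fixes $Q$ pointwise. Its restriction to $B$ thus commutes with the action $*$ of $Q$, and by \eqref{eq:kappa} with the original action of $Q$.

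Apply this to $H \wr C$, with $b, c \in H$. As $\act{t}{b}$ commutes with $c$, it is fixed by $\tau_c$. Hence
\[ \act{t}{\tau_c(b)} = \tau_c(\act{t}{b}) = \act{t}{b}, \]
and so $\tau_c(b) = b$. This is an equation between words in $b$ and $c$, and we have shown that it holds in every $H \in \U$. It follows that, in an arbitrary split group, $\tau_c$ fixes $B$ as well as $Q$. These two subgroups generate $G^w$.
\end{proof}

\subsection{The classification}

\begin{paragr}
For a split group $G = B \rtimes Q$, define a map $\sigma \colon G \to G$ by
\[ \sigma(bg) = b^\lambda \circ g^\kappa \qquad (b \in B,\ g \in Q). \]
It commutes with every homomorphism of split groups that respects the two factors.
\end{paragr}

\begin{lemma}\label{lem:sigma}
The map $\sigma$ is a homomorphism $G \to G^w$, and $\sigma(cac^{-1}) = c\,\sigma(a)\,c^{-1}$ for all $c \in B$ and $a \in G$.
\end{lemma}

\begin{proof}
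Let $H \in \U$ and $c, c' \in H$. By Proposition~\ref{prop:conj}, the element
\[ d = (cc')^{-\lambda} \circ c^\lambda \circ c'^{\,\lambda} \]
of $H$ is central in $(H \wr C)^w$. So $d = t * d = \act{t^k}{d}$. As $k \neq 0$, this forces $d = 1$. Therefore $(cc')^\lambda = c^\lambda \circ c'^{\,\lambda}$ in every group of $\U$.

Any $Q \in \V$ acts faithfully by translation on $(\Z/m)^Q \in \U$. Since $*$ is an action of $Q^w$, Proposition~\ref{prop:action} gives $(g \circ g')^k = g^kg'^{\,k}$. Equivalently, $(gg')^\kappa = g^\kappa \circ g'^{\,\kappa}$.

Using these two identities and \eqref{eq:kappa}, we compute
\begin{align*}
\sigma(bg \cdot b'g') &= (b \cdot \act{g}{b'})^\lambda \circ (gg')^\kappa
= b^\lambda \circ (g^\kappa * b'^{\,\lambda}) \circ g^\kappa \circ g'^{\,\kappa} \\
&= b^\lambda \circ g^\kappa \circ b'^{\,\lambda} \circ g'^{\,\kappa}
= \sigma(bg) \circ \sigma(b'g').
\end{align*}
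In particular $\sigma(cac^{-1}) = c^\lambda \circ \sigma(a) \circ c^{-\lambda}$. By Proposition~\ref{prop:conj}, this equals $c\,\sigma(a)\,c^{-1}$.
\end{proof}

\begin{lemma}\label{lem:power}
There is a unit $K$ of $\Z/mn$ such that $\sigma(a) = a^K$ in every split group.
\end{lemma}

\begin{proof}
Choose an integer $j$ representing $\kappa$. In $\Phi \rtimes C$ we can write $\sigma(z_0t) = f \cdot (z_0t)^j$ with $f \in \Phi$. Then
\[ \sigma(bg) = f[b, g]\,(bg)^j \]
in every split group. For $c \in B$ we have $c(bg)c^{-1} = b'g$, where $b' = cb(\act{g}{c})^{-1}$. The second assertion of Lemma~\ref{lem:sigma} therefore says that $f[b', g] = c\,f[b, g]\,c^{-1}$.

Take the split group $H \wr C$, with $g = t$ and with arbitrary functions $b$ and $c$, and evaluate this equality at the coordinate $0$. We obtain
\begin{equation}\label{eq:gauge}
f\bigl(c_ib_ic_{i+1}^{-1}\bigr)_i = c_0\, f(b_i)_i\, c_0^{-1}
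\end{equation}
for all families $(b_i)$ and $(c_i)$ in any $H \in \U$.

If $n = 0$, choose the $c_i$ so that $c_0 = 1$ and $c_{i+1} = c_ib_i$ for all $i \in \Z$. Then \eqref{eq:gauge} shows that $f = 1$, and we take $K = j$.

If $n > 0$, choose $c_0 = 1$ and $c_{i+1} = c_ib_i$ for $0 \le i \le n - 2$. All the arguments on the left of \eqref{eq:gauge} are now trivial, except the last one, which is $b_0b_1 \cdots b_{n-1}$. Hence $f = (z_0z_1 \cdots z_{n-1})^r$ for some integer $r$. Since $z_0z_1 \cdots z_{n-1} = (z_0t)^n$, we take $K = j + nr$.

In both cases, evaluating $\sigma$ at $z_0$ and at $t$ shows that $K \equiv \lambda \pmod m$ and $K \equiv \kappa \pmod n$. So $K$ is a unit modulo $mn$.
\end{proof}

\begin{thm}\label{thm:laws}
Under hypothesis \eqref{hyp}, the law $w$ is a power law. In particular, if $m = 0$, the only verbal group laws on $\U\V$ are $xy$ and $yx$.
\end{thm}

\begin{proof}
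By Lemmas~\ref{lem:sigma} and~\ref{lem:power}, the equation $(aa')^K = a^K \circ a'^{\,K}$ holds in every split group. Every group of $\U\V$ embeds in a split group, so $w = \pi_K$. If $m = 0$, then $mn = 0$ and $K = \pm 1$.
\end{proof}

\begin{rem}
Taking for $\U$ the variety of all groups, we recover H.~Neumann's description \cite{NeumannKertesz} of the words that define a group structure on every group.
\end{rem}

\section{Autoequivalences of a product variety}
\label{sec:auto}

We now apply Theorem~\ref{thm:laws} to each direct factor of $\U$. As before, $\U$ and $\V$ are non-trivial varieties of exponents $m$ and $n$. We write $s = s(\U)$, and we use the notation $\U_i$ and $m_i$ of paragraph~\ref{par:idem}.

\subsection{Autoequivalences of the category of groups in $\U\V$}

\begin{lemma}\label{lem:P}
The group $P(\U\V)$ is trivial.
\end{lemma}

\begin{proof}
Let $K$ be an integer representing an element of $P(\U\V)$. In $\Lambda \rtimes C$, put $a = (1, t) = (1, 1)(0, t)$ and write $a^K = (\rho, t^K)$. Then $(t - 1)\rho = t^K - 1$. By hypothesis, $a^K = (1, 1)^K(0, t)^K$, so $\rho = K$ and
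\[ t^K - 1 = K(t - 1) \quad\text{in } \Lambda. \]
As $K$ is a unit modulo $n$, we have $t^K \neq 1$. The coefficient of $t^K$ then shows that $t^K = t$.

If $n = 0$, this means that $K = 1$. Otherwise $K = 1 + nj$ and $\rho = 1 + j(1 + t + \dots + t^{n-1})$. Since $\rho = K$, the coefficient of $t$ gives $j \equiv 0 \pmod m$. Hence $K \equiv 1 \pmod{mn}$.
\end{proof}

\begin{paragr}\label{par:Gamma}
Let $\Gamma$ be the subgroup of $\prod_{i=1}^s (\Z/m_in)^\times$ consisting of the tuples $\mathbf{K} = (K_i)$ whose entries all have the same image in $(\Z/n)^\times/P(\V)$. By paragraph~\ref{par:power}, this condition says that the power laws $\pi_{K_i}$ on the varieties $\U_i\V$ have the same restriction to $\V$. By Lemma~\ref{lem:fibre}, there is then a unique element $w(\mathbf{K}) \in F_2(\U\V)$ that restricts to $\pi_{K_i}$ on $\U_i\V$ for every $i$.

Embed a group $G \in \U\V$ in $\prod_i G_i$, with $G_i \in \U_i\V$. With the operation $w(\mathbf{K})$, the set $G$ is a subgroup of $\prod_i G_i^{\pi_{K_i}}$, which is isomorphic to $\prod_i G_i$. So $w(\mathbf{K})$ is a verbal group law, and $G^{w(\mathbf{K})} \in \U\V$. Computing in each $G_i$, we also see that
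\[ T_{w(\mathbf{L})}\,T_{w(\mathbf{K})} = T_{w(\mathbf{K}\mathbf{L})}. \]
Thus $\Gamma$ acts on the category $\U\V$ by automorphisms. These automorphisms commute with the forgetful functor to sets, so they preserve the free groups of each rank. Hence $\Gamma$ also acts on $(\U\V)^0$.
\end{paragr}

\begin{prop}\label{prop:all}
Every invertible verbal group law on $\U\V$ is of the form $w(\mathbf{K})$ with $\mathbf{K} \in \Gamma$. The law $w(\mathbf{K})$ is a power law if and only if the $K_i$ all have the same image in $\Z/n$.
\end{prop}

\begin{proof}
Let $w$ be invertible. Each $\U_i$ is directly indecomposable, so by Theorem~\ref{thm:laws} the restriction of $w$ to $\U_i\V$ is a power law $\pi_{K_i}$. These laws agree on $\V$. Hence $\mathbf{K} = (K_i)$ lies in $\Gamma$, and $w = w(\mathbf{K})$.

Let $L$ be a unit modulo $mn$. By Lemma~\ref{lem:P}, applied to each $\U_i\V$, we have $w(\mathbf{K}) = \pi_L$ if and only if $L \equiv K_i \pmod{m_in}$ for all $i$. The $m_i$ are pairwise coprime, so these congruences have a solution exactly when the $K_i$ agree modulo $n$. A solution is automatically a unit modulo $mn$.
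\end{proof}

\begin{thm}\label{thm:main}
Let $\U$ and $\V$ be non-trivial varieties of groups, and let $\C$ be $\U\V$ or $(\U\V)^0$. The groupoid $\Aut(\C)$ is equivalent to a discrete one, and
\[ \Out(\C) \cong P(\V)^{s(\U) - 1}. \]
Moreover, if $\W$ is a variety of groups such that $\W$ is equivalent to $\U\V$, or $\W^0$ is equivalent to $(\U\V)^0$, then $\W = \U\V$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:inner} and Lemma~\ref{lem:P}, the identity functor of $\C$ has no non-trivial automorphism. The same is then true of every autoequivalence, which proves the first claim.

Paragraph~\ref{par:Gamma} provides a homomorphism $\Gamma \to \Out(\C)$. It is surjective by Propositions~\ref{prop:reduction} and~\ref{prop:all}. By Propositions~\ref{prop:inner} and~\ref{prop:all}, its kernel is the kernel of
\[ \Gamma \longrightarrow P(\V)^{s-1}, \qquad \mathbf{K} \longmapsto \bigl(K_iK_1^{-1} \bmod n\bigr)_{2 \le i \le s}. \]
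This last map is surjective. There is nothing to check if $s = 1$. If $s \ge 2$, then $m_i > 0$, and so $(\Z/m_in)^\times \to (\Z/n)^\times$ is onto.

Finally, by Propositions~\ref{prop:reduction} and~\ref{prop:all}, an equivalence from $\C$ to $\W$ or $\W^0$ is isomorphic to some $T_{w(\mathbf{K})}$. The essential image of this functor is $\C$ itself. Hence $\W = \U\V$.
\end{proof}

\begin{coro}\label{cor:plotkin}
Every automorphism of $\W^0$ is inner in each of the following cases.
\begin{enumerate}
\item $\W = \A^d$ is the variety of solvable groups of derived length at most $d$, where $d \ge 1$. This includes the variety $\A^2$ of metabelian groups.
\item $\W = \U\V$, with non-trivial factors, and the exponent of $\U$ is zero or a prime power.
\item $\W$ is a product of three or more non-trivial varieties.
\end{enumerate}
\end{coro}

\begin{proof}
In case (ii) we have $s(\U) = 1$. In case (iii) we can write $\W = \U\V$ with $\V$ a product, and then $P(\V)$ is trivial by Lemma~\ref{lem:P}. For $d \ge 2$, case (i) is a special case of (ii). For $d = 1$, it follows from Proposition~\ref{prop:reduction}, as $xy$ is the only verbal group law on $\A$.
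\end{proof}

Part (i) answers Problem 15.76(b) of \cite{Kourovka}. It does not extend to all subvarieties of $\A^2$, as was first shown in \cite{FT}. Theorem~\ref{thm:main} gives many further examples.

\begin{exam}
We have $P(\A) = \{\pm 1\}$. If $m > 1$ has $s$ prime divisors, then $\Out((\A_m\A)^0) \cong (\Z/2)^{s-1}$. For $m = 6$, the non-trivial class is given by the law
\[ w(x, y) = xy\,[y, x]^4, \]
which restricts to $xy$ on $\A_2\A$ and to $yx$ on $\A_3\A$. So outer automorphisms occur for non-periodic metabelian varieties.
\end{exam}

\begin{exam}
For $m$ as above and $n > 1$, we have
\[ \Out\bigl((\A_m\A_n)^0\bigr) \cong \bigl((\Z/n)^\times\bigr)^{s-1}. \]
Every finite cyclic group embeds in some $(\Z/n)^\times$. Hence every finite abelian group embeds in $\Out(\W^0)$ for some metabelian variety $\W$ of finite exponent.
\end{exam}

\subsection{Automorphisms of the endomorphism monoid}

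\begin{paragr}
Let $F = F_r(\U\A)$, with free generators $x_1, \dots, x_r$ and $2 \le r < \infty$. Let $M = \End(F)$. We call an idempotent $p \in M$ \emph{separating} if, for $\alpha, \alpha' \in M$, the equalities $\alpha\gamma p = \alpha'\gamma p$ for all $\gamma \in M$ imply that $\alpha = \alpha'$. Idempotents are ordered as usual: $q \le p$ means that $pq = qp = q$.
\end{paragr}

\begin{lemma}\label{lem:minimal}
An idempotent of $M$ is minimal among the separating idempotents if and only if its image is infinite cyclic.
\end{lemma}

\begin{proof}
Suppose that $p(F) = \langle u \rangle$ is infinite cyclic. Every element of $F$ is of the form $\gamma(u)$ with $\gamma \in M$, so $p$ is separating. The image of an idempotent $q < p$ is a proper retract of $\langle u \rangle$. So $q$ is the trivial endomorphism, which is not separating.

Now let $p$ be any separating idempotent. Its image is not contained in $[F, F]$, for otherwise it would not separate a surjection $F \to \langle x_1 \rangle$ from the trivial endomorphism. As $F/[F, F] \cong \Z^r$, the group $p(F)$ surjects onto $\Z$, and so it retracts onto an infinite cyclic subgroup. Composing $p$ with this retraction gives an idempotent $q \le p$ with infinite cyclic image. If $p$ is minimal, then $p = q$.
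\end{proof}

\begin{thm}\label{thm:end}
Let $\U$ be a non-trivial variety whose exponent is zero or a prime power, and let $F = F_r(\U\A)$ with $2 \le r < \infty$. Every automorphism of the monoid $\End(F)$ is conjugation by a unique automorphism of $F$. In particular, this holds for every non-abelian free solvable group of finite rank.
\end{thm}

\begin{proof}
Let $\theta$ be an automorphism of $M$. Let $p$ be the idempotent that fixes $x_1$ and kills the other generators. By Lemma~\ref{lem:minimal}, the image of $\theta(p)$ is an infinite cyclic group $\langle u \rangle$. Evaluation at $x_1$ and at $u$ gives isomorphisms of left $M$-sets $Mp \cong F$ and $M\theta(p) \cong F$. So $\theta$ induces a bijection $\psi \colon F \to F$ such that
\[ \psi(\alpha(a)) = \theta(\alpha)(\psi(a)) \qquad (\alpha \in M,\ a \in F). \]

The formula $a \circ b = \psi^{-1}(\psi(a)\psi(b))$ defines a group structure on $F$, and every $\alpha \in M$ respects it. The element $w = x_1 \circ x_2$ is fixed by the standard retraction onto $\langle x_1, x_2 \rangle$, so it lies in $F_2$. Applying an endomorphism with $x_1 \mapsto a$ and $x_2 \mapsto b$, we get $a \circ b = w(a, b)$. As in paragraph~\ref{par:basic}, we have $w \in xy[F_2, F_2]$. By Lemma~\ref{lem:two}, the associativity of $w$ passes from $F$ to all of $\U\A$. Thus $w$ is a verbal group law.

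By Theorem~\ref{thm:laws}, we have $w = \pi_K$ with $K = \pm 1$. The map $\varphi(a) = \psi(a^K)$ is therefore an automorphism of $F$. It satisfies $\varphi\alpha = \theta(\alpha)\varphi$ for all $\alpha \in M$.

For uniqueness, let $\varphi$ be an automorphism of $F$ that commutes with all of $M$. Commuting with $p$ gives $\varphi(x_1) = x_1^{L}$ with $L = \pm 1$, and then $\varphi(a) = a^L$ for all $a$. By Lemmas~\ref{lem:two} and~\ref{lem:P}, we have $L = 1$.
\end{proof}

\begin{rem}
When $\U$ is the variety of all groups, this is the theorem of Formanek \cite{Formanek}.
\end{rem}

\subsection{Autoequivalences of the $(\infty, 1)$-category of simplicial groups in $\U\V$}

\begin{paragr}
Let $A$ be a skeleton of $(\U\V)^0$. Let $S$ be the set of canonical maps of representable presheaves and their coproducts
\[ \coprod\nolimits_{i=1}^r \Hom(-, F_1) \longrightarrow \Hom(-, F_r) \qquad (r \ge 0). \]
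A presheaf of sets or of spaces on $A$ is $S$-local exactly when it takes finite coproducts to products. The $S$-local presheaves of sets form a category equivalent to $\U\V$. The $S$-local presheaves of spaces form an $(\infty, 1)$-category $\mathcal{S}_{\U\V}$. It is the $(\infty, 1)$-category of simplicial groups in $\U\V$ up to weak equivalence \cite[Section 5.5.9]{Lurie}.

We use the following result, which holds for any small category $A$ and any set $S$ of maps of presheaves of sets on $A$.
\end{paragr}

\begin{prop}[{Ara--Groth--Guti\'errez \cite[Proposition 3.8]{AGG}}]\label{prop:AGG}
Suppose that the representable presheaves are $S$-local, and that each autoequivalence of the category of $S$-local presheaves of sets restricts to an autoequivalence of $A$. Then restriction to $A$ embeds the autoequivalences of the $(\infty, 1)$-category of $S$-local presheaves of spaces fully faithfully into those of $A$.
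\end{prop}

\begin{thm}
The space of autoequivalences of $\mathcal{S}_{\U\V}$ is equivalent to the discrete group $P(\V)^{s(\U) - 1}$. It is contractible for the variety $\A^d$, for every $d \ge 2$.
\end{thm}

\begin{proof}
Representable presheaves take coproducts to products. Every autoequivalence of $\U\V$ is isomorphic to some $T_{w(\mathbf{K})}$, and so it restricts to an autoequivalence of $(\U\V)^0$. By Proposition~\ref{prop:AGG}, the space in question is a union of components of $\Aut(A)$. Every autoequivalence of $A$ preserves finite coproducts, and therefore extends to $\mathcal{S}_{\U\V}$. So all components occur, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\end{document}
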